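\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ox}{O_X}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Mo}{M^{\circ}}
\newcommand{\Po}{\Phi^{\circ}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{theorem}{Theorem}[section]
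\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Theta divisors of stable bundles are universal]{Theta divisors of stable vector bundles are universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Raynaud, Beauville and Hitching found stable bundles over curves whose theta divisors are reducible or nonreduced. We show that, up to a multiple of the Riemann theta divisor $\Theta$, every divisor occurs. Over any curve of genus $g \geq 2$ and for every $D \in |n\Theta|$, the divisor $D + m\Theta$ is the theta divisor of a stable bundle as soon as $m \geq Cn^{g/2}$. For $g \geq 3$ the exponent is optimal. The analogous statement holds on every moduli space of bundles of coprime rank and degree.

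We also show that the summand $m\Theta$ cannot in general be omitted, even if $D$ is replaced by a multiple. The obstruction is the Ceresa cycle.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ denotes a smooth projective curve of genus $g \geq 2$ over $\C$, and $\Theta$ the Riemann theta divisor in $J = \Pic^{g-1}(X)$. If $W \to X$ is a vector bundle of degree zero, then the locus
\[ \{ N \in J : h^0(W \otimes N) > 0 \} \]
either is all of $J$ or supports a natural determinantal divisor $\Theta_W$, the \textsl{theta divisor of $W$}. For bundles of rank $r$ and trivial determinant, this defines the \textsl{theta map} $SU_X(r) \dashrightarrow |r\Theta|$. We refer to the surveys \cite{B3,Po}.

The theta map is generically injective for a general curve of large genus, by work of Brivio--Verra \cite{BrV} and Hitching--Hoff \cite{HH}. Less is known about its image. In genus two the map is dominant (Beauville \cite{B4}), but for $g \geq 3$ the source has smaller dimension than the target. One would like to know which divisors are theta divisors, and what the stability of $W$ says about $\Theta_W$.

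The results on the latter question have been examples. Raynaud found a stable bundle of rank two with reducible theta divisor over a bi-elliptic curve (see Pauly's appendix to \cite{H}), and Beauville \cite{B1} found stable bundles with reducible theta divisors over a general curve. For $g \geq 4$ and a generic bundle $V$ of degree zero, Hitching \cite{H} constructed stable bundles $W$ with
\[ \Theta_W = (t-1)\Theta_V + R_W, \qquad 2 \leq t < (g-1)\rk V, \]
where the residual divisor $R_W$ is determined by an extension class. In particular $\Theta_W$ may be nonreduced.

Here we show that, once the multiplicity of $\Theta_V$ is large enough, the residual divisor can be prescribed at will. For $V = \Ox$ the statement is:

\begin{theorem} \label{thmJ} For every curve $X$ of genus $g \geq 2$ there is a constant $C$ with the following property. For all $n \geq 1$, all $D \in |n\Theta|$ and all integers $m \geq Cn^{g/2}$, there is a stable bundle $W$ of rank $n+m$ and trivial determinant such that
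\[ \Theta_W = D + m\Theta. \]
If $g \geq 3$, the exponent $g/2$ cannot be lowered. \end{theorem}

Thus the theta map becomes surjective in the limit taken with respect to the maps $W \mapsto W \oplus \Ox$ and $D \mapsto D + \Theta$. The dimensions $h^0(W \otimes N)$ can also be prescribed (Theorem \ref{matrix}). Laszlo's inequality $\mathrm{mult}_N \Theta_W \geq h^0(W \otimes N)$ (see \cite{Las} and \cite[Theorem 1.1]{H}) turns out to be the only restriction along a given set of components:

\begin{corollary} \label{cormult} Let $X$ be any curve of genus $g \geq 2$.
\begin{enumerate}
\item Let $D_1, \ldots, D_k$ be distinct prime divisors in $J$, and let $1 \leq h_i \leq a_i$ be integers. There is a stable bundle $W$ of degree zero such that each $D_i$ has multiplicity $a_i$ in $\Theta_W$, and $h^0(W \otimes N) = h_i$ for general $N \in D_i$.
\item Every germ of an algebraic hypersurface in $\C^g$, reduced or not, is analytically isomorphic to a germ of the theta divisor of a stable bundle over $X$.
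\end{enumerate} \end{corollary}

For $g \geq 3$, a dimension count shows that the summand $m\Theta$ is needed. A dimension count does not rule out that some \emph{multiple} of $D$ is a theta divisor. Indeed, some power of any homogeneous polynomial is the determinant of a matrix of linear forms \cite{BH}. Here, however, the Ceresa cycle gives an obstruction:

\begin{theorem} \label{thmC} Let $X$ be a very general curve of genus $g \geq 3$, and $D$ a very general member of $|n\Theta|$, where $n \geq 3$. Then no positive multiple of $D$ is a theta divisor. If $g \geq 4$, the same holds for every smooth divisor $D \subset J$. \end{theorem}

Theorem \ref{thmJ} is the rank one case of a result on moduli spaces of any rank. Let $\rho \geq 1$ and $d$ be coprime, and write $U_X(\rho, d)$ for the moduli space of stable bundles of rank $\rho$ and degree $d$. A bundle $W$ of slope $g - 1 - d/\rho$ has a theta divisor on a subvariety $M \subseteq U_X(\rho,d)$ if $h^0(W \otimes F) = 0$ for some $F \in M$.

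\begin{theorem} \label{thmM} Let $M \subseteq U_X(\rho, d)$ be a smooth irreducible closed subvariety of dimension $\delta \geq 2$, and let $V$ be a stable bundle having a theta divisor $\Theta_V$ on $M$. There is a constant $C$ such that for all $n \geq 1$, all $D \in |n\Theta_V|$ and all integers $m \geq Cn^{\delta/2}$, the divisor $D + m\Theta_V$ is the theta divisor of a stable bundle. If $\delta \geq 3$, the exponent $\delta/2$ cannot be lowered. \end{theorem}

For example, let $M = SU_X(\rho, L)$, where $\rho \geq 2$ and $\deg L$ are coprime. Then $\Pic(M)$ is generated by the theta divisor of a stable bundle $V$ of rank $\rho$ (see \cite{DN}). Hence \emph{every} effective divisor on $M$ is of the form $\Theta_W - m\Theta_V$ with $W$ stable.

The model for these results is Valiant's theorem \cite{Val} that every polynomial is the determinant of a matrix of affine linear forms. Our bundles are built from iterated extensions of $V$ by elementary transformations. In \S \ref{secreal} we attach to such a construction a matrix of functions on $M \setminus \Theta_V$, whose determinant defines $\Theta_W$. In \S \ref{secall} we prove that every matrix arises in this way. The resulting bundles are only semistable. In \S \ref{secstable} we add further copies of $V$ and deform to a stable bundle without moving the theta divisor. The main theorems are deduced in \S \ref{secmain}, and Theorem \ref{thmC} is proven in \S \ref{secceresa}.

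Several ideas are borrowed. The simplest of our matrices are the Cauchy--Szeg\H{o} kernels used by Ball and Vinnikov \cite{BaV}. Theta functions are treated as determinantal invariants of quiver representations by \'Alvarez-C\'onsul and King \cite{AK}, and a related noncommutative structure on $J$ is studied by Polishchuk and Tu \cite{PT}. In \S \ref{secall} we use Razmyslov's device for absorbing traces into Capelli polynomials (see \cite{Row}). The exponent $\delta/2$ is obtained by the method of Boralevi, van Doornmalen, Draisma, Hochstenbach and Plestenjak \cite{BDD}.

\section{Elementary transformations and determinants} \label{secreal}

Until the end of \S \ref{secmain}, we fix $M$ and $V$ as in Theorem \ref{thmM}, and set $\mu = g - 1 - d/\rho$. Constants may depend on $X$, $M$ and $V$. We choose a local parameter $t$ at each point $x \in X$. For any bundle $E$, this gives a residue map $\res_x \colon E(x) \to E|_x$. Fibres $E|_x$ are also regarded as torsion sheaves.

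\subsection{Theta divisors}

Let $\cF$ be a universal bundle over $X \times M$. For a coherent sheaf $E$ on $X$, put
\[ \Phi E := Rp_{M*}(p_X^* E \otimes \cF). \]
Locally on $M$ this is a complex $K^0 \to K^1$ of free modules, whose restriction to a point $F$ computes the cohomology of $E \otimes F$. If $A$ is a torsion sheaf, then $\Phi A$ is a vector bundle with fibres $H^0(A \otimes F)$.

We say that $E$ \textsl{has a theta divisor} if $H^0(E \otimes F) = H^1(E \otimes F) = 0$ for some $F \in M$. The divisor $\Theta_E$ is then defined by the determinant of $K^0 \to K^1$. By Riemann--Roch, such an $E$ is a semistable bundle of slope $\mu$, and its subbundles and quotient bundles of slope $\mu$ also have theta divisors. Theta divisors are additive in exact sequences. For $E \neq 0$ the divisor $\Theta_E$ is ample, and its numerical class is $\rk E$ times a fixed rational class (see \cite{DN,Po}).

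\begin{lemma} \label{detlemma} Let $u, w \colon G \to A$ be two surjections from a coherent sheaf to a torsion sheaf. Suppose that $\Ker u$ and $\Ker w$ have theta divisors. Then $\Phi u$ and $\Phi w$ are generically isomorphisms, and
\[ \Theta_{\Ker w} - \Theta_{\Ker u} = \Div \det \left( \Phi w \circ (\Phi u)^{-1} \right). \]
\end{lemma}
\begin{proof} The first statement is clear. Over a small affine open subset of $M$, represent $\Phi G$ by $\partial \colon K^0 \to K^1$, and $\Phi u, \Phi w$ by maps $u_0, w_0 \colon K^0 \to \Phi A$. The two theta divisors are defined by the determinants of
\[ (\partial, u_0), \ (\partial, w_0) \colon K^0 \to K^1 \oplus \Phi A. \]
At the generic point, $(\partial, w_0) \circ (\partial, u_0)^{-1}$ is block triangular, with diagonal blocks $\Id$ and $\Phi w \circ (\Phi u)^{-1}$. \end{proof}

\subsection{Realizable maps}

Let $\Mo$ be the affine variety $M \setminus \Theta_V$. Its coordinate ring $R$ is the union of the subspaces $R_n = H^0(M, O_M(n\Theta_V))$. We write $\Po E$ for the restriction of $\Phi E$ to $\Mo$. Then $\Po V = 0$, and $\Po A$ is a projective $R$-module if $A$ is torsion.

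\begin{definition} Let $A$ and $B$ be torsion sheaves on $X$. An $R$-linear map $\varphi \colon \Po A \to \Po B$ is \textsl{realizable with size $N$} if there are an exact sequence of coherent sheaves and a morphism
\[ 0 \to E \to G \xrightarrow{u} A \to 0, \qquad w \colon G \to B, \]
such that $E$ has a filtration with $N$ quotients, all isomorphic to $V$, and $\varphi = \Po w \circ (\Po u)^{-1}$. \end{definition}

For example, if $x \neq y$, then $G = V(x)$, with the residue at $x$ and the evaluation at $y$, realizes a map $\Po(V|_x) \to \Po(V|_y)$ with size $1$. The size can always be increased, by adding summands $V$ to $G$.

\begin{lemma} \label{closure} Maps induced by morphisms of torsion sheaves are realizable with size $0$. Direct sums, composites and sums of realizable maps are realizable, and in each case the sizes add. \end{lemma}
\begin{proof} The first statement and the case of direct sums are clear. Suppose $(G, u, w)$ and $(G', u', w')$ realize maps $\Po A \to \Po B$ and $\Po B \to \Po B'$. The composite is realized by the fibre product $G \times_B G'$, which surjects onto $A$ with kernel an extension of $\Ker u$ by $\Ker u'$. A sum is the composite of a diagonal map, a direct sum and an addition map. \end{proof}

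\begin{proposition} \label{bundle} Suppose $\varphi \in \End_R(\Po A)$ is realizable with size $N \geq 1$, and $\det \varphi \neq 0$. Then there is a semistable bundle $W$ of rank $N \rk V$ with
\[ \Theta_W = \Div(\det \varphi) + N \Theta_V \quad \hbox{and} \quad \Po W \cong [\Po A \xrightarrow{\varphi} \Po A]. \]
\end{proposition}
\begin{proof} Take a realization $(G, u, w)$, and a point $F \in \Mo$ where $\varphi$ is invertible. Then $H^1(G \otimes F) = 0$, and $w$ induces an isomorphism $H^0(G \otimes F) \to H^0(A \otimes F)$. As $A$ is torsion, $w$ is surjective. Moreover, $W := \Ker w$ has a theta divisor. The description of $\Po W$ is immediate, and the formula for $\Theta_W$ is Lemma \ref{detlemma}. \end{proof}

\section{Every endomorphism is realizable} \label{secall}

By Lemma \ref{closure}, the realizable endomorphisms of $\Po A$ form a $\C$-subalgebra of $\End_R(\Po A)$. In this section we show that it is the whole algebra, and then estimate sizes.

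\subsection{Fibres and determinants}

The first step uses the stability of the bundles parametrized by $M$.

\begin{lemma} \label{fibre} Let $A$ be a torsion sheaf and $F \in \Mo$. Every endomorphism of $H^0(A \otimes F)$ is the value at $F$ of a realizable endomorphism of $\Po A$. \end{lemma}
\begin{proof} Fix a nonzero $\xi \in H^0(A \otimes F)$. For each torsion sheaf $B$, let $S(B) \subseteq H^0(B \otimes F)$ be the set of images of $\xi$ under realizable maps. By Lemma \ref{closure}, these are vector subspaces, compatible with direct sums and carried into each other by realizable maps. By Burnside's theorem, it is enough to prove that $S(B) = H^0(B \otimes F)$ for all $B$. Write $S_x := S(\C_x) \subseteq F|_x$.

Firstly, some $S_y$ is nonzero. Indeed, decompose $A$ into cyclic modules. Each of these is of the form $G_i/V$ with $V \subseteq G_i \subseteq V(a_i x_i)$. Then $\xi$ lifts to a nonzero section of the vector bundle $(\bigoplus G_i) \otimes F$. This has nonzero image under a suitable map $\bigoplus G_i \to \C_y$.

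Next, let $x \in X$ and $\eta \in V|_x \otimes S_x$. Since $V \otimes F$ has no cohomology, there is a unique section $\sigma_\eta$ of $V \otimes F(x)$ with residue $\eta$. By the example following the definition of realizability,
\begin{equation} \sigma_\eta(y) \in V|_y \otimes S_y \quad \hbox{for all } y \neq x. \label{values} \end{equation}
View each $\sigma_\eta$ as a map $V^*(-x) \to F$, and let $F' \subseteq F$ be the saturation of the sum of the images, over all $x$ and $\eta$. Taking residues, we see that $S_x \subseteq F'|_x$ for all $x$. In particular $F' \neq 0$. Finitely many of the $\sigma_\eta$ generate $F'$ outside a finite set $\Sigma$, which we take to contain their poles. By (\ref{values}), we have $F'|_y = S_y$ for $y \notin \Sigma$.

Let $\Delta$ be a reduced effective divisor disjoint from $\Sigma$. The sections $\sigma_\eta$ with poles in $\Delta$ show that
\[ h^0(V \otimes F'(\Delta)) \geq \deg \Delta \cdot \rk(V \otimes F'). \]
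Taking $\deg \Delta$ large and applying Riemann--Roch, we obtain $\chi(V \otimes F') \geq 0$. As $F$ is stable and $\chi(V \otimes F) = 0$, this forces $F' = F$. Thus $S_y = F|_y$ for all $y \notin \Sigma$.

Finally, given $B$, choose a surjection $V^{\oplus N} \to B$, with kernel $K$. Choose $\Delta$ as above, disjoint from the support of $B$, and with $H^1(K \otimes F(\Delta)) = 0$. Then $G = V^{\oplus N}(\Delta)$ realizes a map $\Po(G|_\Delta) \to \Po B$ which is surjective at $F$. Since $S(G|_\Delta) = H^0(G|_\Delta \otimes F)$, the lemma follows. \end{proof}

\begin{lemma} \label{dets} The $\C$-algebra $R$ is generated by determinants of realizable endomorphisms. \end{lemma}
\begin{proof} We use the following consequence of the strange duality theorem of Marian and Oprea \cite[Theorem 4]{MO}: the linear system $|k\Theta_V|$ on $U_X(\rho,d)$ is spanned by the divisors $\Theta_W$, where $W$ has the same rank and determinant as $V^{\oplus k}$. (For $\rho = 1$ this is classical. The span is invariant under the theta group, which acts irreducibly.) By ampleness, restriction of sections to $M$ is surjective for large $k$. Hence $R$ is spanned by functions with divisors $\Theta_W - k\Theta_V$, where $W$ is as above and has a theta divisor on $M$. By Lemma \ref{detlemma}, it suffices to find a bundle $G$ containing both $V^{\oplus k}$ and $W$, with isomorphic torsion quotients.

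Fix $x \in X$. Over the affine curve $X \setminus \{x\}$, a bundle is determined by its rank and determinant, so we may identify $V^{\oplus k}$ and $W$ there. Their stalks at $x$ become lattices $\Lambda$ and $\Lambda'$ over $O = O_{X,x}$ in the same $\C(X)$-vector space. As the degrees agree, $\det \Lambda = \det \Lambda'$.

We claim that $\Lambda' = \gamma \Lambda$, where $\gamma$ is upper triangular and unipotent in some basis $v_1, \ldots, v_p$ of $\Lambda$. This is trivial if $\Lambda' = \Lambda$. Otherwise, $\Lambda$ has a basis $(e_i)$ such that $(t^{a_i} e_i)$ is a basis of $\Lambda'$. Since $\sum a_i = 0$, we may assume $a_1 > 0 > a_2$. Then $v_1 := t^{a_1} e_1 + e_2$ is a primitive vector of both lattices. The quotients $\Lambda/Ov_1$ and $\Lambda'/Ov_1$ again have equal determinants, and the claim follows by induction.

For $c_1 \gg c_2 \gg \cdots \gg c_p \geq 0$, the lattice $\Lambda'' = \bigoplus t^{-c_i} O v_i$ satisfies $\gamma \Lambda'' = \Lambda''$. It therefore contains $\Lambda$ and $\Lambda'$, and $\gamma$ induces an isomorphism $\Lambda''/\Lambda \cong \Lambda''/\Lambda'$. We take $G$ to be the bundle equal to $V^{\oplus k}$ away from $x$, with stalk $\Lambda''$ at $x$. \end{proof}

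\begin{theorem} \label{density} For every torsion sheaf $A$, every element of $\End_R(\Po A)$ is realizable. \end{theorem}
\begin{proof} By Lemma \ref{closure}, we may add direct summands to $A$. Let $\cA \subseteq \End_R(\Po A)$ be the subalgebra of realizable maps. Since $R$ is finitely generated, by Lemma \ref{dets} we may assume that $R$ is generated by the $\det a$ with $a \in \cA$. By Newton's identities, $R$ is then also generated by the $\tr a$ with $a \in \cA$.

Let $q$ be the rank of $\Po A$, and consider the Capelli polynomial
\[ c(x; y) = \sum_{\pi \in S_{q^2}} \mathrm{sgn}(\pi) \, y_0 x_{\pi(1)} y_1 \cdots x_{\pi(q^2)} y_{q^2}. \]
Let $I \subseteq \cA$ be the $\C$-span of its values with all arguments in $\cA$. On $\End_R(\Po A)$, which is projective of rank $q^2$, the function $c$ is $R$-multilinear and alternating in the $q^2$ variables $x_i$. Left multiplication by $a$ has trace $q \tr a$. Therefore
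\[ \sum_i c(x_1, \ldots, ax_i, \ldots, x_{q^2}; y) = q \, (\tr a) \, c(x; y). \]
Thus $I$ is stable under multiplication by $\tr a$ for all $a \in \cA$, and so it is an $R$-submodule of $\End_R(\Po A)$.

By Lemma \ref{fibre}, the image of $I$ in the fibre $\End(\C^q)$ at any point of $\Mo$ is the span of all values of $c$ on $\End(\C^q)$. This span is a two-sided ideal. It is nonzero: if $x_i = e_{a_i b_i}$ runs through the matrix units, and $y_0 = e_{1 a_1}$, $y_i = e_{b_i a_{i+1}}$, $y_{q^2} = e_{b_{q^2} 1}$, then $c(x;y) = e_{11}$. Hence $I$ surjects onto every fibre. By Nakayama's lemma, $I = \End_R(\Po A)$. \end{proof}

\subsection{The size of a realization}

\begin{proposition} \label{size} Fix a torsion sheaf $A$. There is a constant $C_1$ such that for all $n \geq 1$ and $f \in R_n$, multiplication by $f$ on $\Po A$ is realizable with size at most $C_1 n^{\delta/2}$. \end{proposition}
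\begin{proof} Let $\theta$ be the section defining $\Theta_V$. For some $e \geq 1$, there are sections $s_1, \ldots, s_\delta$ of $O_M(e\Theta_V)$ with no common zero on $\Theta_V$. The section ring of $\Theta_V$ is a finite module over $\C[\theta^e, s_1, \ldots, s_\delta]$. Put $h_i = s_i/\theta^e$. Then there are $g_1, \ldots, g_p \in R$, independent of $n$, such that each $f \in R_n$ can be written
\begin{equation} f = \sum_j g_j P_j(h_1, \ldots, h_\delta), \qquad \deg P_j \leq n. \label{noether} \end{equation}
By Theorem \ref{density}, the finitely many scalars $g_j$ and $h_i$ are realizable. So it suffices to treat a polynomial $P$ of degree at most $n$ in the $h_i$.

Following \cite{BDD}, call a finite set $\cB$ of monomials \textsl{connected} if $1 \in \cB$ and each other member is $h_i$ times a member, for some $i$. In this case the column $(\beta)_{\beta \in \cB} \colon \Po A \to (\Po A)^{\cB}$ is a composite of $|\cB| - 1$ maps, each of which appends a coordinate equal to $h_i$ times an earlier one. By Lemma \ref{closure}, it is realizable with size $O(|\cB|)$. Transposing the matrices of these maps, we get the same bound for the row $(\beta)_{\beta \in \cB}$.

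Suppose $\cB$ and $\cB'$ are connected, and that $\cB \cdot \cB'$ contains all monomials of degree at most $n$. Then $P$ is the product of the row of $\cB'$, a constant matrix and the column of $\cB$. So it is realizable with size $O(|\cB| + |\cB'|)$.

Put $k = \lfloor \delta/2 \rfloor$. Let $\cB_0$ and $\cB_0'$ be the sets of monomials of degree at most $n$ in $h_1, \ldots, h_k$ and in $h_{k+1}, \ldots, h_{2k}$ respectively. If $\delta$ is even, take $\cB = \cB_0$ and $\cB' = \cB_0'$. If $\delta$ is odd, put $b = \lceil \sqrt{n} \, \rceil$ and take
\[ \cB = \bigcup_{0 \leq i < b} h_\delta^i \cB_0, \qquad \cB' = \{ 1, h_\delta, \ldots, h_\delta^{b^2} \} \cup \bigcup_{0 \leq j \leq b} h_\delta^{bj} \cB_0'. \]
Since $\delta \geq 2$, these sets have $O(n^{\delta/2})$ elements. \end{proof}

\section{From semistable to stable bundles} \label{secstable}

The goal of this section is the following.

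\begin{theorem} \label{stabilize} There is a constant $m_0$ with the following property. If $W \neq 0$ has a theta divisor and $m \geq 2 \rk W + m_0$, then there is a stable bundle $W'$ with
\[ \Theta_{W'} = \Theta_W + m\Theta_V \quad \hbox{and} \quad \Po W' \cong \Po W. \]
\end{theorem}

We work in the abelian category $\cS$ of semistable bundles of slope $\mu$, whose simple objects are the stable bundles. For $E \in \cS$, we write $\ell(E)$ for its length. The \textsl{socle} of $E$ is its largest polystable subobject, and the \textsl{top} is its largest polystable quotient. Since $g \geq 2$, Riemann--Roch gives $\Ext^1(E, E') \neq 0$ for all nonzero $E, E' \in \cS$, and $\dim \Ext^1(V,V) \geq 2$.

We will join three bundles $E_1, E_2, E_3$ in a cycle by elementary transformations. The first contains $W$ as a subquotient. The second ensures that closing the cycle does not move the theta divisor. The third has a stable factor occurring nowhere else, which will allow us to prove stability.

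\subsection{Bundles with simple top and socle}

\begin{lemma} \label{Eone} Let $0 \neq W \in \cS$ and $m \geq 2\ell(W)$. By $m$ successive extensions, each adding $V$ as a subbundle or a quotient, one can pass from $W$ to a bundle $E_1$ whose top and socle are both isomorphic to $V$. \end{lemma}
\begin{proof} Suppose $E \neq 0$ has top $\bigoplus T^{\oplus n_T}$, and let $0 \to E \to E' \to V \to 0$ be a general extension. As $\Ext^1(V,E)$ surjects onto $\bigoplus \Ext^1(V,T)^{\oplus n_T}$, each coboundary map $\Hom(E,T) \to \Ext^1(V,T)$ has maximal rank. So the multiplicities in the top of $E'$ satisfy
\[ n'_T \leq \max(n_T - 1, 0) \ \hbox{ for } T \not\cong V, \qquad 1 \leq n'_V \leq \max(n_V - 1, 1). \]
The extension is nonsplit, so $E'$ has the same socle as $E$. Starting from $W$, after $\ell(W)$ steps the top is $V$. We then perform the dual operation $m - \ell(W)$ times. This leaves the top unchanged, and makes the socle equal to $V$. \end{proof}

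We fix two distinct points $x_2, x_3 \in X$.

\begin{lemma} \label{Etwo} There exist an iterated extension $E_2$ of copies of $V$, with top and socle isomorphic to $V$, and linear maps
\[ \alpha_2 \colon V|_{x_2} \to E_2|_{x_2} \quad \hbox{and} \quad \beta_2 \colon E_2|_{x_3} \to V|_{x_3} \]
splitting the projection to the top and the inclusion of the socle respectively, with the following property. If $F \in \Mo$ and $e \in H^0(E_2 \otimes F(x_2))$ has residue in $\Image(\alpha_2) \otimes F|_{x_2}$, then $\beta_2(e(x_3)) = 0$. \end{lemma}
\begin{proof} Set $P_1 = \Ox$, and define $P_{k+1}$ by the universal extension
\[ 0 \to \Ext^1(P_k, \Ox)^* \otimes \Ox \to P_{k+1} \to P_k \to 0. \]
By induction $\Hom(P_k, \Ox) = \C$. Riemann--Roch then gives $\rk P_{k+1} = g \rk P_k + 1$, so $\rk P_k \geq 2^{k-1}$. Choose $a \in P_k|_{x_2}$ with image $1$ in $P_1|_{x_2}$, and let $P_k^+ \subseteq P_k(x_2)$ be the sheaf of sections with residue in $\C a$. For each $b \in P_k^*|_{x_3}$, the sheaf $V \otimes P_k^+$, with the residue at $x_2$ and the map $\Id \otimes b$ at $x_3$, realizes a map
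\[ \varphi_b \colon \Po(V|_{x_2}) \to \Po(V|_{x_3}) \]
which depends linearly on $b$.

Over the whole of $M$ we have an exact sequence
\[ R^0\Phi(V \otimes P_k^+) \to \Phi(V|_{x_2}) \to R^1\Phi(V \otimes P_k). \]
A local equation $\theta$ of $\Theta_V$ annihilates $R^1 \Phi V$. As $V \otimes P_k$ has a filtration whose $k$ quotients are direct sums of copies of $V$, the last term is annihilated by $\theta^k$. Hence $\varphi_b$ is a global section of
\[ \Phi(V|_{x_2})^* \otimes \Phi(V|_{x_3}) \otimes O_M(k\Theta_V). \]
The space of these has dimension $O(k^\delta)$. So for large $k$ there is a nonzero $b$ with $\varphi_b = 0$.

Let $P$ be the quotient of $P_k$ by the largest subbundle of degree zero whose fibre at $x_3$ is annihilated by $b$. It is a nonzero iterated extension of copies of $\Ox$, with top $\Ox$. A nonzero section of $P$ spans a subbundle of degree zero, so $b$ is injective on $H^0(P)$. Thus the socle is also $\Ox$, and we may assume that $b$ restricts to the identity on its fibre.

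Put $E_2 = V \otimes P$, $\alpha_2 = \Id \otimes a$ and $\beta_2 = \Id \otimes b$. Since $V$ has no nonzero traceless endomorphisms, $\Hom(V, E_2) = H^0(P)$ and $\Hom(E_2, V) = H^0(P^*)$. These are one-dimensional, so the top and socle of $E_2$ are $V$. A section $e$ as in the statement is determined by its residue. It is therefore the image of a section of $V \otimes P_k^+ \otimes F$, and $\beta_2(e(x_3)) = 0$ because $\varphi_b = 0$. \end{proof}

\subsection{A deformation with constant theta divisor}

We fix $E_2$, $\alpha_2$ and $\beta_2$ as above, and put $m_1 = \ell(E_2) + 1$.

\begin{proposition} \label{family} Suppose $W \neq 0$ has a theta divisor, $Z$ is a stable bundle with $\Po Z = 0$, and $m \geq 2\ell(W) + m_1$. Then there is a family of bundles $(Y_s)_{s \in \C}$ such that:
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item each $Y_s$ has theta divisor $\Theta_W + \Theta_Z + m\Theta_V$, and $\Po Y_s \cong \Po W$;
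\item $Y_0$ is S-equivalent to $W \oplus Z \oplus V^{\oplus m}$, and has socle $Z$ and top $V$;
\item the Kodaira--Spencer class $\kappa \in \Ext^1(Y_0, Y_0)$ has nonzero image in $\Ext^1(Z, V)$.
\end{enumerate} \end{proposition}
\begin{proof} Let $E_1$ be obtained from $W$ as in Lemma \ref{Eone}, using $m - m_1$ copies of $V$. Let $0 \to Z \to E_3 \to V \to 0$ be a nonsplit extension. Since $\Ext^1(Z,V) \neq 0$, by Serre duality there are a point $x_1 \neq x_2, x_3$ and a linear map $\beta \colon Z|_{x_1} \to V|_{x_1}$ such that the principal part $\beta/t$ has nonzero class in $\Ext^1(Z,V)$. Extend $\beta$ to a map $\beta_3 \colon E_3|_{x_1} \to V|_{x_1}$. For $i = 1, 3$, choose $\alpha_i \colon V|_{x_i} \to E_i|_{x_i}$ splitting the projection to the top. Choose $\beta_1 \colon E_1|_{x_2} \to V|_{x_2}$ splitting the inclusion of the socle.

We define $Y_s \subset E_1(x_1) \oplus E_2(x_2) \oplus E_3(x_3)$ as the sheaf of triples $(e_1, e_2, e_3)$ satisfying
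\begin{align}
\res_{x_2} e_2 &= \alpha_2 \beta_1 (e_1(x_2)), \label{c2} \\
\res_{x_3} e_3 &= \alpha_3 \beta_2 (e_2(x_3)), \label{c3} \\
\res_{x_1} e_1 &= s \, \alpha_1 \beta_3 (e_3(x_1)). \label{c1}
\end{align}
Away from $x_1$, this does not depend on $s$. Near $x_1$ we have $Y_0 = E_1 \oplus E_2 \oplus E_3$ and $Y_s = (1 + s\nu/t) Y_0$, where $\nu \colon E_3 \to E_1$ is a local extension of $\alpha_1 \beta_3$. So the $Y_s$ form a family of vector bundles, and $\kappa$ is, up to sign, the class of $\nu/t$. Its image in $\Ext^1(Z,V)$ is the class of $\pm \beta/t$. This proves (iii).

(ii) The bundle $Y_0$ has a filtration $E_3 \subset E_{23} \subset Y_0$ with $E_{23}/E_3 = E_2$ and $Y_0/E_{23} = E_1$. For $i = 1, 2$, this gives an extension
\begin{equation} 0 \to E_{i+1} \to E_{i,i+1} \to E_i \to 0 \label{link} \end{equation}
whose class is, up to sign, that of the principal part $\alpha_{i+1} \beta_i/t$ at $x_{i+1}$. Pulling back to the socle of $E_i$ and pushing out to the top of $E_{i+1}$, we obtain the class of $\Id/t$ in $\Ext^1(V,V)$. This is nonzero, because its trace in $H^1(\Ox)$ is nonzero. So the socle of $E_i$ does not lift in (\ref{link}), and every simple subobject of $E_{i,i+1}$ lies in $E_{i+1}$. Applying this for $i = 1$ and then for $i = 2$, we see that $Y_0$ has the same socle as $E_3$. Dually, it has the same top as $E_1$.

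(i) Let $G$ be the sheaf defined by (\ref{c2}) and (\ref{c3}) alone. Define $u, w \colon G \to E_1|_{x_1}$ by $u = \res_{x_1} e_1$ and $w = \alpha_1 \beta_3 (e_3(x_1))$. Then $u - sw$ is surjective, with kernel $Y_s$. We claim that $\Po w = 0$.

The map $w$ factors through the sheaf $G' \subset E_2(x_2) \oplus E_3(x_3)$ of pairs satisfying (\ref{c3}) and $\res_{x_2} e_2 \in \Image \alpha_2$. This is an extension of $V|_{x_2}$ by $E_{23}$, and $\Po E_{23} = 0$. So $\Po G'$ is a vector bundle with fibres $H^0(G' \otimes F)$. Let $(e_2, e_3)$ belong to such a fibre. By Lemma \ref{Etwo} and (\ref{c3}), the section $e_3$ has no pole. As $H^0(E_3 \otimes F) = 0$, we get $e_3 = 0$. The claim follows.

Thus $\Po(u - sw) = \Po u$, whence $\Po Y_s \cong \Po Y_0 \cong \Po E_1 \cong \Po W$. In particular $Y_s$ has a theta divisor. By Lemma \ref{detlemma} this equals $\Theta_{Y_0}$, which by (ii) is $\Theta_W + \Theta_Z + m\Theta_V$. \end{proof}

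We apply the proposition twice. The first application provides a supply of bundles $Z$ for the second.

\begin{lemma} \label{markers} There exist an integer $k$, a bundle $W_0$ (possibly zero) and an infinite set $\cZ$ of pairwise nonisomorphic stable bundles, all having theta divisors, such that $\Theta_Z + \Theta_{W_0} = k\Theta_V$ for all $Z \in \cZ$. \end{lemma}
\begin{proof} Take $W = Z = V$ in Proposition \ref{family}. We obtain semistable bundles $Y_s$, all with theta divisor $k\Theta_V$ for some $k$, such that $Y_0$ is S-equivalent to $V^{\oplus k}$ and $\dim \Hom(V, Y_0) = 1$. Suppose that all the $Y_s$ are S-equivalent. Then $\Hom(V, Y_s) \neq 0$ for all $s$, so its dimension is constant near $s = 0$. By Grauert's theorem the inclusion $V \subset Y_0$ deforms with $Y_0$, contradicting (iii).

Hence the $Y_s$ fall into infinitely many S-equivalence classes, and infinitely many stable bundles occur among their factors. The theta divisor of each factor is one of the finitely many effective divisors $\leq k\Theta_V$. So there is an infinite set $\cZ$ of factors with the same theta divisor. Choose one of them and a bundle $Y_s$ in which it occurs, and let $W_0$ be the direct sum of the remaining factors of this $Y_s$. \end{proof}

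\begin{proof}[Proof of Theorem \ref{stabilize}] Put $m_0 = k + 2\ell(W_0) + m_1$. Choose $Z \in \cZ$ which is not a stable factor of $W \oplus W_0 \oplus V$. Note that $\Po Z = \Po W_0 = 0$. We apply Proposition \ref{family} to $W \oplus W_0$, $Z$ and $m - k$. Then every $Y_s$ has theta divisor $\Theta_W + m\Theta_V$ and satisfies $\Po Y_s \cong \Po W$. It remains to show that some $Y_s$ is stable.

If not, then every $Y_s$ has a proper nonzero subbundle of slope $\mu$. By properness of the relative Quot scheme, there is a base change $s = \sigma^e$ such that the induced family $\cY$ over $\C[[\sigma]]$ has a flat quotient $\cQ$, whose special fibre $Q$ is a proper nonzero quotient of $Y_0$ in $\cS$. As the top of $Y_0$ is simple, the map $Y_0 \to V$ factors through $Q$. As the socle is simple, the kernel of $Y_0 \to Q$ contains $Z$. But $Z$ occurs only once as a factor of $Y_0$, so $\Hom(Z, Q) = 0$.

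Consider the following morphism of extensions of $\Ox$-modules:
\[ \begin{array}{ccccccccc}
0 & \to & Y_0 & \xrightarrow{\sigma^e} & \cY/\sigma^{e+1}\cY & \to & \cY/\sigma^e\cY & \to & 0 \\
 & & \downarrow & & \downarrow & & \downarrow & & \\
0 & \to & Q & \xrightarrow{\sigma^e} & \cQ/\sigma^{e+1}\cQ & \to & \cQ/\sigma^e\cQ & \to & 0.
\end{array} \]
We have $\cY/\sigma^e\cY = Y_0 \otimes \C[\sigma]/(\sigma^e)$, and the pullback of the upper row to $Y_0 \otimes 1$ has class $\kappa$. Therefore the image of $\kappa$ in $\Ext^1(Z, Q)$ is the pullback of the lower row by a map $Z \to \cQ/\sigma^e\cQ$. This map is zero, since its target is filtered by copies of $Q$. So $\kappa$ has zero image in $\Ext^1(Z,Q)$, and hence in $\Ext^1(Z,V)$. This contradicts Proposition \ref{family} (iii). \end{proof}

\section{Stable bundles with prescribed theta divisors} \label{secmain}

We now assemble the results above. By Serre's splitting theorem, a projective $R$-module of rank at least $\delta + q$ has a free direct summand of rank $q$.

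\begin{proof}[Proof of Theorem \ref{thmM}] Fix a torsion sheaf $A$ such that $\Po A$ has a direct summand $R$, and let $\epsilon$ be the corresponding idempotent. By Theorem \ref{density}, it is realizable. Given $D \in |n\Theta_V|$, choose $f \in R_n$ with $\Div f = D - n\Theta_V$, and put
\[ \varphi = (1 - \epsilon) + f\epsilon. \]
Then $\det \varphi = f$. By Proposition \ref{size} and Lemma \ref{closure}, the map $\varphi$ is realizable with some size $N$, where $1 \leq N \leq C_2 n^{\delta/2}$ for a constant $C_2$. Proposition \ref{bundle} gives a bundle of rank $N \rk V$ with theta divisor $D + (N - n)\Theta_V$. By Theorem \ref{stabilize}, the divisor $D + m\Theta_V$ is the theta divisor of a stable bundle whenever
\begin{equation} m \geq (2 \rk V + 1) N + m_0. \label{mbound} \end{equation}
The right hand side is at most a constant times $n^{\delta/2}$.

Conversely, suppose that $D + m\Theta_V$ is a theta divisor for general $D \in |n\Theta_V|$. The bundles in question are semistable of rank $(n+m)\rk V$, and their theta divisors depend only on their points in the moduli space. Comparing dimensions, we get
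\[ (n+m)^2 (\rk V)^2 (g-1) + 1 \geq \dim |n\Theta_V|. \]
The right hand side grows like a positive multiple of $n^\delta$. If $\delta \geq 3$, it follows that $m \geq c n^{\delta/2}$ for some $c > 0$ and all large $n$. \end{proof}

Theorem \ref{thmJ} is the case $M = J$ and $V = \Ox$. The rank and determinant of $W$ are read off from the linear equivalence class of $\Theta_W$.

The same argument prescribes the cohomology of $W \otimes F$ for all $F \in \Mo$:

\begin{theorem} \label{matrix} Let $\psi$ be a square matrix over $R$ with $\det \psi \neq 0$. For all large $m$, there is a stable bundle $W$ with
\[ \Theta_W = \Div(\det \psi) + m\Theta_V \quad \hbox{and} \quad R^1 \Po W \cong \Coker \psi. \]
In particular, $h^0(W \otimes F)$ is the corank of $\psi(F)$ for every $F \in \Mo$. \end{theorem}
\begin{proof} If $\psi$ has $q$ rows, choose $A$ such that $\Po A$ has a direct summand $R^q$. The endomorphism $\psi \oplus \Id$ is realizable by Theorem \ref{density}. Now apply Proposition \ref{bundle} and Theorem \ref{stabilize}. \end{proof}

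\begin{proof}[Proof of Corollary \ref{cormult}] (1) Take $M = J$, and let $V$ be a line bundle of degree zero such that the translate $\Theta_V$ of $\Theta$ is none of the $D_i$. Choose $t_i \in R$ vanishing to order one along $D_i$, and not vanishing along $D_j$ for $j \neq i$. Apply Theorem \ref{matrix} to the diagonal matrix with entries
\[ f_1 = \prod_i t_i^{a_i - h_i + 1} \quad \hbox{and} \quad f_j = \prod_{i \, : \, h_i \geq j} t_i \quad (2 \leq j \leq \max_i h_i). \]

(2) Choose $z_1, \ldots, z_g \in R$ which are local coordinates at a point of $\Mo$. If the germ is defined at the origin by a polynomial $P$, apply Theorem \ref{matrix} to the $1 \times 1$ matrix $P(z_1, \ldots, z_g)$. \end{proof}

\begin{remark} If multiples are allowed, the bound becomes linear in $n$. There is an integer $c$, independent of $n$, such that for each $D \in |n\Theta_V|$, some multiple of $D + cn\Theta_V$ is the theta divisor of a stable bundle. Indeed, by (\ref{noether}), the function $f$ is a form of degree $n+1$ in the fixed elements $1$, $g_j$, $h_i$. By Backelin and Herzog \cite{BH}, there is a $k \geq 1$ such that $f \cdot \Id_k$ is a product of $n+1$ square matrices of linear forms in these elements. Each factor, acting on $(\Po A)^{\oplus k}$, is realizable with size $O(k)$. Hence $\varphi^{\oplus k}$ is realizable with size $N = O(nk)$. As before, $kD + m\Theta_V$ is the theta divisor of a stable bundle whenever (\ref{mbound}) holds. \end{remark}

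\section{Theta divisors and the Ceresa cycle} \label{secceresa}

In this section $M = J$, and the Poincar\'e bundle is normalized to be trivial on $\{x\} \times J$ for some $x \in X$. We identify $J$ with $\Pic^0(X)$ by translation. Let $A^*(J)$ be the ring of cycles modulo algebraic equivalence, with rational coefficients. Put
\[ \eta = \tfrac{1}{2} [\Theta]^2 - [W_{g-2}] \ \in \ A^2(J), \]
where $W_{g-2}$ is a translate of the locus of effective line bundles of degree $g-2$. We use three facts. The first two are in Beauville \cite[\S 2]{B2}, and the third is Ceresa's theorem \cite{Cer} (see also \cite[\S 4]{B2}).
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item $\ch_2(\Phi \Ox) = -\eta$.
\item $(-1)^* \eta = -\eta$.
\item If $X$ is very general of genus $g \geq 3$, then $\eta \neq 0$.
\end{enumerate}

\begin{proposition} \label{obstruction} Suppose $\eta \neq 0$, and let $W \neq 0$ be a bundle with a theta divisor on $J$. Then $\Theta_W$ has an irreducible component $D$, taken with its reduced structure, such that the restriction map $\Pic(J)_\Q \to CH_{g-2}(D)_\Q$ is not surjective. \end{proposition}
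\begin{proof} As $W$ has degree zero, Grothendieck--Riemann--Roch and (a) give $\ch_2(\Phi W) = -(\rk W)\, \eta$ in $A^2(J)$. The complex $\Phi W$ is exact away from $\Theta_W$. By the localization sequence for Chow groups, $\ch_2(\Phi W)$ is a sum of classes pushed forward from the groups $CH_{g-2}(D)_\Q$, where $D$ runs through the components of $\Theta_W$. If all the restriction maps were surjective, $\eta$ would be a linear combination of products of two divisor classes. But $(-1)^*$ acts trivially on the N\'eron--Severi group, so (b) would give $\eta = 0$. \end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}] For very general $X$ we have $\eta \neq 0$, and $J$ has Picard number one. So any smooth divisor $D \subset J$ is ample and irreducible. If $g \geq 4$, then $\Pic(J) \to \Pic(D)$ is an isomorphism by the Grothendieck--Lefschetz theorem.

If $g = 3$, we use the Noether--Lefschetz theorem \cite{RS}: if $L$ is a very ample line bundle on a smooth projective threefold $Y$ and $K_Y \otimes L$ is globally generated, then $\Pic(Y) \to \Pic(D)$ is an isomorphism for very general $D \in |L|$. This applies to $L = O_J(n\Theta)$ for $n \geq 3$.

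In both cases, Proposition \ref{obstruction} shows that no theta divisor has support $D$. \end{proof}

\end{document}
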